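\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb F}
\newcommand{\code}{C_2(\Pi\sqcup\Gamma)^\perp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A Short Proof of the Minimum Distance Theorem\\ for Projective Bundle Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bariffi, Mattheus, Neri and Rosenthal built binary moderate density parity-check codes from the lines of $\PG(2,q)$ and the ovals of a projective bundle. Their main theorem says that these codes have minimum distance $q+2$ and lists the codewords of that weight. We give a short, self-contained proof. A single count of tangent lines yields the lower bound and the list together, for even and odd $q$ at once.
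\end{abstract}

\section{Introduction}

Incidence matrices of finite planes have served as parity-check matrices since the early days of coding theory, see for instance Rudolph \cite{Rudolph}. Kou, Lin and Fossorier \cite{KLF} later used finite geometries to obtain explicit examples of Gallager's low-density parity-check codes \cite{Gallager}. Allowing the row weight to grow like the square root of the length leads to the moderate density parity-check (MDPC) codes of \cite{OB,MTSB}, which are of interest in cryptography.

Motivated by Tillich's analysis of bit-flipping \cite{Tillich}, Bariffi, Mattheus, Neri and Rosenthal \cite{BMNR} constructed MDPC codes from the projective bundles of Glynn \cite{Glynn}. Their main theorem \cite[Theorem 4.13]{BMNR} gives the minimum distance and the minimum weight codewords. Their proof, the only one we know of, has three stages. Three counting relations on the multiplicities of the points are used for the lower bound. The case of equality is then analysed for odd $q$, and again for even $q$. These analyses rely on Qvist's description of the tangents to an oval \cite{Qvist}, transferred to bundles, and on a theorem quoted from \cite{Glynn}.

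\medskip
In this paper we replace the three stages by one argument. Consider a nonzero codeword made of $r$ lines and $s$ ovals, with $r+s\le q+2$ and, by symmetry, $s\le r$. Each of its ovals has at least $r$ tangent lines that are tangent to none of the others, and parity forces all these lines into the codeword. So there is room for at most one oval, and the two possibilities $s=0$ and $s=1$ give exactly the codewords in the theorem. The parity of $q$ comes out as a conclusion. We need neither the relations on multiplicities nor Qvist's description, and we prove the part of Glynn's theorem that we use. The argument also avoids an inequality that is not fully justified in the arXiv version of \cite{BMNR}, see Remark \ref{rem:comparison}.

Several ingredients are borrowed. The congruence \eqref{eq:parity} and the count for odd $r$ occur in the equality analysis of \cite{BMNR}, which also applies Glynn's theorem when $q$ is even. Our count of unshared tangents is the standard estimate for a symmetric difference of lines, as in Balister, Bollob\'as, F\"uredi and Thompson \cite[Lemma 3]{BBFT}, with tangency in place of incidence. Our contribution is to observe that, when applied to the smaller half of a codeword, these steps already give both the bound and the classification.

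\medskip
Section \ref{sec:bundles} introduces the codes and proves the one lemma we need. The theorem is proved in Section \ref{sec:distance}. In Section \ref{sec:general}, on which the proof does not depend, we extend the argument to all weights below $2q$.

\section{Projective Bundles and Their Codes}\label{sec:bundles}

Let $q$ be a prime power and $\Pi=\PG(2,q)$. An \emph{oval} is a set of $q+1$ points of $\Pi$, no three of them collinear. A line and an oval are \emph{tangent} to each other if they share exactly one point.

\begin{definition}
A \emph{projective bundle} is a set $\Gamma$ of $q^2+q+1$ ovals, any two of which share exactly one point.
\end{definition}

We fix a bundle $\Gamma$, and from now on ``oval'' means a member of $\Gamma$. Two distinct points lie on at most one oval. Since $(q^2+q+1)\binom{q+1}{2}=\binom{q^2+q+1}{2}$, they lie on exactly one, and so each point lies on $q+1$ ovals. Thus the lines and the ovals form two projective planes of order $q$ on the same points, and a line and an oval share at most two points. (Such planes are called \emph{orthogoval} in \cite{Orthogoval}.) This description is symmetric, so lines and ovals may be exchanged in any argument based on it.

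\begin{definition}[\cite{BMNR}]
Let $A$ and $B$ be the point-line and point-oval incidence matrices, with rows indexed by the points. The \emph{projective bundle code} $\code$ is the kernel of $(\,A\mid B\,)$ over $\F_2$.
\end{definition}

We identify a binary vector with its support. A codeword is then a set of lines and ovals that covers each point an even number of times, and its weight is its size. The minimum distance is the least size of a nonempty codeword. A set of $q+2$ lines covering each point zero or two times is a \emph{dual hyperoval}. A set of $q+2$ ovals with this property is a \emph{hyperoval of ovals}.

Part (a) of the next lemma is classical, and part (b) is due to Glynn \cite[Theorem 1.1.1]{Glynn}. The proof follows the familiar pattern of Qvist's parity arguments \cite{Qvist}, and we claim no novelty for it.

\begin{lemma}\label{lem:tangents}
\leavevmode
\begin{enumerate}
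\item[(a)] An oval has $q+1$ tangent lines, one through each of its points. Symmetrically, a line has $q+1$ tangent ovals.
\item[(b)] Two distinct ovals have exactly one common tangent line.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Of the $q+1$ lines through a point of an oval, exactly $q$ join it to another point of the oval.

(b) Let $o\ne o'$ be ovals. Each pair $(P,P')\in o\times o'$ lies on one line, except for the unique pair with $P=P'$, which lies on $q+1$ lines. Summing over all lines $m$, we get
\[
\sum_m |m\cap o|\,|m\cap o'|=(q+1)^2+q .
\]
This number is odd, so some term is odd, and the corresponding line is a common tangent. Now fix $o$. By (a), there are $(q+1)q$ pairs $(m,o')$ such that $o'\ne o$ and $m$ is tangent to both $o$ and $o'$. Each of the $q^2+q$ ovals $o'\neq o$ occurs in at least one such pair, hence in exactly one.
\end{proof}

\section{Minimum Distance}\label{sec:distance}

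We can now prove the theorem of Bariffi, Mattheus, Neri and Rosenthal.

\begin{theorem}\label{thm:main}
The code $\code$ has minimum distance $q+2$. Its codewords of weight $q+2$ are precisely the following.
\begin{itemize}
\item For odd $q$: an oval together with its $q+1$ tangent lines, or a line together with its $q+1$ tangent ovals.
\item For even $q$: a dual hyperoval, or a hyperoval of ovals.
\end{itemize}
\end{theorem}

\begin{proof}
Let a nonempty codeword consist of a set $L$ of $r$ lines and a set $O$ of $s$ ovals, where $r+s\le q+2$. We show that it is on the list. By symmetry we may assume $s\le r$, so that $L\neq\emptyset$.

Let $t(m)$ be the number of ovals in $O$ tangent to a line $m$. The number of incidences between the points of $m$ and the members of $L\cup O$ is even. If $m\notin L$, each line of $L$ contributes $1$ to this number, each tangent oval of $O$ contributes $1$, and every other oval of $O$ contributes $0$ or $2$. Hence
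\begin{equation}\label{eq:parity}
t(m)\equiv r \pmod 2\qquad\text{for every line } m\notin L .
\end{equation}

Suppose that $r$ is odd. Then every line is in $L$ or is tangent to an oval of $O$, so
\[
q^2+q+1\le r+s(q+1)\le q+2+sq ,
\]
and thus $s\ge q$. Now $q\le s\le r$ and $r+s\le q+2$ force $q=s=r=2$, a contradiction. Therefore $r$ is even.

\medskip
\noindent\underline{\textbf{Case I: $s=0$.}}
Let $\ell\in L$. Each of its $q+1$ points lies on another line of $L$, and each of the $r-1\le q+1$ other lines meets $\ell$ once. So $r=q+2$, and every point of $\ell$ is covered exactly twice. Thus $L$ is a dual hyperoval, and $q=r-2$ is even.

\medskip
\noindent\underline{\textbf{Case II: $s\ge1$.}}
Call a tangent line of $o\in O$ \emph{private} if it is tangent to no other oval of $O$. By Lemma \ref{lem:tangents}, each oval of $O$ has at least $(q+1)-(s-1)\ge r$ private tangents. Since $r$ is even, \eqref{eq:parity} shows that all private tangents belong to $L$. Hence $sr\le r$, that is, $s=1$. All $q+1$ tangents of the single oval are then private, and they make up $L$ because $r\le q+1$. Thus the codeword is an oval together with its tangent lines, and $q=r-1$ is odd.

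\medskip
It remains to check that the listed sets are codewords and that there is at least one.

Let $q$ be odd, and take an oval $o$ with its tangent lines. A point of $o$ is covered by $o$ and by one tangent. The lines through any other point split the $q+1$ points of $o$ into pairs and singletons, so an even number of these lines are tangents. Hence this set is a codeword. By symmetry, so is a line with its tangent ovals.

For even $q$ the listed sets are codewords by definition. The classical example is given by the $q+2$ lines with coordinates $[0:1:0]$, $[0:0:1]$ and $[1:x:x^2]$, $x\in\F_q$. Any three of these vectors are independent, by Vandermonde's determinant and the injectivity of $x\mapsto x^2$. So each of these lines meets the other $q+1$ in distinct points, and they form a dual hyperoval.
\end{proof}

\begin{remark}\label{rem:comparison}
In the arXiv version of \cite{BMNR}, the lower bound is derived from
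\[
\sum_i i(i-1)a_i\le r(r-1)+s(s-1)+2rs,
\]
where $a_i$ is the number of points covered $i$ times. The reason given is that a line and an oval share at most two points. However, there are $2rs$ ordered pairs consisting of a line and an oval, so this reason only gives the inequality with $4rs$ as its last term. With $w=r+s$, the computation then reads $0\le w(w-q-2)+2rs$, which for $r=s$ says only that $w\ge\frac23(q+2)$. The proof above does not use this step, and it confirms the theorem as stated. We have not compared it with the text of the journal version.
\end{remark}

\section{Generalizations}\label{sec:general}

Coordinates were used only to exhibit a dual hyperoval. The rest of the proof is therefore valid for a bundle in any finite projective plane. The same counts also apply beyond the minimum weight.

\begin{proposition}
For even $q$, a codeword of $\code$ of weight less than $2q$ consists only of lines or only of ovals. For odd $q$, the smallest weight greater than $q+2$ is $2q$.
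\end{proposition}

\begin{proof}
Keep the notation above, now with $0<r+s<2q$ and $s\le r$. Then $s\le q-1$, so $r+s(q+1)<2q+q(q-1)<q^2+q+1$. Hence some line $m\notin L$ has $t(m)=0$, and $r$ is even by \eqref{eq:parity}. As in Case II, $L$ contains at least $s(q+2-s)$ private tangents. This number is at least $2q$ when $2\le s\le q$, so $s\le1$.

For a line $m\in L$, the incidence count behind \eqref{eq:parity} shows that $(q+1)+(r-1)+t(m)$ is even, so $t(m)\equiv q\pmod 2$. If $q$ is even, $L$ therefore contains no private tangent, and $s=0$. If $q$ is odd, every line of $L$ is tangent to an oval of $O$. Then $s=1$ and $L$ is the set of tangents of that oval, so the weight is $q+2$.

Finally, let $q$ be odd and let the line $\ell$ be tangent to the oval $o$. The two codewords that Theorem \ref{thm:main} associates with $\ell$ and $o$ have exactly $\ell$ and $o$ in common. Their sum has weight $2(q+2)-4=2q$.
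\end{proof}

\section{Conclusion}

We derived the minimum distance and the minimum weight codewords of projective bundle codes from two elementary facts: the congruence \eqref{eq:parity}, and the uniqueness of the common tangent of two ovals. Together they show that the smaller half of a codeword of weight at most $q+2$ has at most one element. An empty half gives the codewords for even $q$, and a single element gives those for odd $q$.

\begin{thebibliography}{99}

\bibitem{BBFT}
P.~Balister, B.~Bollob\'as, Z.~F\"uredi, and J.~Thompson.
Minimal symmetric differences of lines in projective planes.
\emph{J. Combin. Des.}, 22:435--451, 2014. Numbering refers to arXiv:1303.4117.

\bibitem{BMNR}
J.~Bariffi, S.~Mattheus, A.~Neri, and J.~Rosenthal.
Moderate density parity-check codes from projective bundles.
arXiv:2103.09722, March 2021. Journal version: \emph{Des. Codes Cryptogr.}, 90(12):2943--2966, 2022. Numbering and comparisons refer to the arXiv version.

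\bibitem{Orthogoval}
C.~J. Colbourn, C.~Ingalls, J.~Jedwab, M.~Saaltink, K.~W. Smith, and B.~Stevens.
Sets of mutually orthogoval projective and affine planes.
arXiv:2210.11961, 2022.

\bibitem{Gallager}
R.~G. Gallager.
Low-density parity-check codes.
\emph{IRE Trans. Inform. Theory}, 8:21--28, 1962.

\bibitem{Glynn}
D.~G. Glynn.
\emph{Finite projective planes and related combinatorial systems}.
PhD thesis, University of Adelaide, 1978. Theorem number as quoted in \cite{BMNR}.

\bibitem{KLF}
Y.~Kou, S.~Lin, and M.~P.~C. Fossorier.
Low-density parity-check codes based on finite geometries: a rediscovery and new results.
\emph{IEEE Trans. Inform. Theory}, 47:2711--2736, 2001.

\bibitem{MTSB}
R.~Misoczki, J.-P. Tillich, N.~Sendrier, and P.~S. L.~M. Barreto.
MDPC-McEliece: new McEliece variants from moderate density parity-check codes.
In \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2013.

\bibitem{OB}
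S.~Ouzan and Y.~Be'ery.
Moderate-density parity-check codes.
arXiv:0911.3262, 2009.

\bibitem{Qvist}
B.~Qvist.
Some remarks concerning curves of the second degree in a finite plane.
\emph{Ann. Acad. Sci. Fenn. Ser. A I}, 134, 1952.

\bibitem{Rudolph}
L.~D. Rudolph.
A class of majority logic decodable codes.
\emph{IEEE Trans. Inform. Theory}, 13:305--307, 1967.

\bibitem{Tillich}
J.-P. Tillich.
The decoding failure probability of MDPC codes.
In \emph{Proc. IEEE Int. Symp. Inform. Theory}, 2018.

\end{thebibliography}
\end{document}
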